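# Long time existence for the exceptional Boussinesq systems: the time scale 1/ε, its sharpness, and its failure for bores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $abcd$ Boussinesq systems with $a=c>0$ and $b,d\ge0$ have uniformly bounded Sobolev solutions up to time $\sim\varepsilon^{-1}$, in dimensions one and two. This class contains the KdV–KdV system, for which the best known time was $\varepsilon^{-2/3}$. In dimension one we show that $\varepsilon^{-1}$ is the exact time scale of uniform bounds for Sobolev data, and that the exact time scale for bore-type data is $\varepsilon^{-1/2}$.

## 1. Introduction

### The problem and previous results

The Boussinesq systems of Bona, Chen and Saut [3] are
$$(1-\varepsilon b\Delta)\partial_t\eta+(1+\varepsilon a\Delta)\operatorname{div}V+\varepsilon\operatorname{div}(\eta V)=0,$$
$$(1-\varepsilon d\Delta)\partial_tV+(1+\varepsilon c\Delta)\nabla\eta+\varepsilon V\cdot\nabla V=0 .$$
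They approximate water waves with error $O(\varepsilon^2t)$ on the time scale $1/\varepsilon$, provided their solutions exist and stay bounded for that long [1, 4]. Establishing this is the *long time existence problem*.

For $b,d\ge0$, the systems are linearly well posed when $a,c\le0$ and when $a=c>0$. For $a,c\le 0$, the time $1/\varepsilon$ was reached by Ming–Saut–Zhang [11], Saut–Xu [14], Burtea [6] and Saut–Wang–Xu [13]. For $a=c=0$, Burtea [5] also reached it for bore-type data, which do not decay at infinity.

The case $a=c>0$ is exceptional because the dispersion relation vanishes on a sphere. The best previous results that I know of concern the KdV–KdV system, $b=d=0$:

- Linares, Pilod and Saut [10] obtained the time $\varepsilon^{-1/2}$ in dimension two, by dispersive estimates.
- Saut and Xu obtained the time $\varepsilon^{-2/3}$ in dimension one [15] and dimension two [16], by normal forms.

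See [9] for a recent review of this literature.

### Results

From now on $a=c>0$, $b,d\ge0$, $0<\varepsilon\le1$, $n\in\{1,2\}$ and $s>\frac n2+1$. Put
$$A_b=1-\varepsilon b\Delta,\qquad A_d=1-\varepsilon d\Delta,\qquad M=1+\varepsilon a\Delta,\qquad \lambda=(a\varepsilon)^{-1/2}.$$
The symbol of $M$ vanishes at $|\xi|=\lambda$. The system for the real unknown $Z=(\eta,V)$ on $\mathbb R^n$ is
$$A_b\partial_t\eta+M\operatorname{div}V+\varepsilon\operatorname{div}(\eta V)=0,\qquad A_d\partial_tV+M\nabla\eta+\varepsilon V\cdot\nabla V=0. \tag{1}$$
As in [5], we use the norms
$$\|Z\|_{X^\sigma}^2=\|A_b^{1/2}\eta\|_{H^\sigma}^2+\|A_d^{1/2}V\|_{H^\sigma}^2,\qquad \|Z\|_{E^s}=\|Z\|_\infty+\|\nabla Z\|_{X^{s-1}} .$$
For KdV–KdV, $X^\sigma=H^\sigma$. The space $E^s$ contains bores such as $(\tanh x,0)$. Unless stated otherwise, constants depend only on $a,b,d,n,s$.

**Theorem 1 (long time existence).** *There are $c_0,C_0>0$ with the following property. Let $R\ge1$, $\varepsilon R\le c_0$ and $\|Z_0\|_{X^s}\le R$. Then (1) has a unique solution $Z\in C([0,T];X^s)$ with $Z(0)=Z_0$, where*
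$$T=\frac{c_0}{\varepsilon R^2},\qquad\text{and}\qquad \sup_{[0,T]}\|Z\|_{X^s}\le C_0R .$$
*If $\tilde Z\in C([0,T];X^s)$ solves (1) with a right-hand side $r\in L^1(0,T;L^2)$, then*
$$\|(Z-\tilde Z)(t)\|_{X^0}\le C_0\,e^{C_0\varepsilon\int_0^t\|\nabla\tilde Z\|_\infty}\Big(\|Z_0-\tilde Z(0)\|_{X^0}+\int_0^t\|r\|_2\Big). \tag{2}$$
*Existence, uniqueness and the uniform bound also hold with $\frac12\nabla|V|^2$ in place of $V\cdot\nabla V$, provided $\|\operatorname{curl}V_0\|_{H^s}\le R$ when $n=2$.*

No spatial weights or irrotationality are required. For a residual $r=O(\varepsilon^2)$, estimate (2) gives the error $O(\varepsilon^2t)$ on the whole Boussinesq time scale.

**Theorem 2 (sharpness in $\varepsilon$ and $R$).** *Let $n=1$. There is $C_1$ with the following property. For all $R>0$, $\Lambda\ge2$ and $\varepsilon\le\varepsilon_0(R,\Lambda)$, there is $Z_0\in C_c^\infty$ with $\|Z_0\|_{X^s}\le R$ for which (1) has no solution $Z\in C([0,T];X^s)$ satisfying*
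$$\sup_{[0,T]}\|Z\|_{X^s}\le\Lambda R,\qquad T=\frac{C_1(\log\Lambda)^2}{\varepsilon R^2}.$$

**Theorem 3 (bores).** *Let $n=1$ and $Z_0\in E^s$.*

*(i) Let $R\ge1$, $\varepsilon R\le c_0$ and $\|Z_0\|_{E^s}\le R$. Then (1) has a unique solution in $C([0,T];E^s)$ with $T=c_0/(\sqrt\varepsilon R)$, and $\sup_{[0,T]}\|Z\|_{E^s}\le C_0R$.*

*(ii) Suppose $Z_0(x)\to(\eta_+,V_+)$ as $x\to+\infty$, where*
$$(a+b)(a+d)\,\eta_+^2>(b-d)^2\,V_+^2 . \tag{3}$$
*There are $c_2,\varepsilon_0>0$, depending also on $(\eta_+,V_+)$, with the following property. Let $\varepsilon\le\varepsilon_0$, $0<\alpha\le1$ and $1\le\tau\le\varepsilon^{-1/20}$. Then there is a Schwartz function $Y_0$ with $\|Y_0\|_{X^s}=\alpha$ such that no solution $Z\in C([0,\tau\varepsilon^{-1/2}];E^s)$ with data $Z_0+Y_0$ satisfies*
$$\sup_t\|Z(t)\|_{E^s}\le\min\{\varepsilon^{-1/4},\ c_2\alpha e^{c_2\tau}\}. \tag{4}$$

For KdV–KdV, condition (3) just says $\eta_+\neq0$. Taking $\alpha=\varepsilon^m$ for any $m$, we see that a perturbation of size $\varepsilon^m$ destroys uniform bounds by time $O(\varepsilon^{-1/2}|\log\varepsilon|)$. So the analogue of the main theorem of [5] is false for $a=c>0$.

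Theorems 2 and 3(ii) concern uniform bounds. They do not assert that singularities form. I do not claim that Theorem 1 is sharp for $n=2$.

### Method

We take two ideas from Burtea [5]. The first is to split off a long wave that solves the acoustic system and to treat it as a coefficient. The second is to estimate each dyadic block of the resulting linear system with a weighted energy.

Here the natural weight is $1+\varepsilon\eta/M$, which is singular at $|\xi|=\lambda$. The singularity reflects a real instability. For $b=d=0$, the frequencies at a constant elevation $\eta$ are $\pm|\xi|\sqrt{M(M+\varepsilon\eta)}$, and they give a growth rate $\sim\sqrt\varepsilon|\eta|$.

The new observation is that this growth requires two waves with opposite group velocities to overlap. Near $|\xi|=\lambda$ we therefore weight each wave by a monotone, bore-shaped function built from the other wave. The resulting quartic energy is modelled on Glimm's interaction potential [7] and on interaction Morawetz functionals [8, 12]. For square integrable coefficients, it reduces the growth rate from $\sqrt\varepsilon$ to $\varepsilon$.

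## 2. Commutators

Write $D=-i\nabla$ and $\langle u,v\rangle=\int u\cdot\bar v$. Let $\Delta_j$, $j\ge-1$, be the inhomogeneous dyadic blocks.

For $p\in C_c^\infty(\mathbb R^n)$ and $N>0$, put $p_N=p(D/N)$. Its kernel is $N^n\check p(N\,\cdot)$, with $\check p$ Schwartz. As operators on $L^2$,
$$\|[p_N,w]\|\lesssim N^{-1}\|\nabla w\|_\infty,\qquad \|[p_N,w]\partial_l\|\lesssim\|\nabla w\|_\infty, \tag{5}$$
uniformly for $p$ in bounded subsets of $C_c^\infty$. The first bound follows from Young's inequality. The second follows from the first, since $[p_N,w]\partial_l=[p_N\partial_l,w]-p_N(\partial_lw)$.

We also use the following case of [2, Lemma 2.100]. For bounded $w$ and $\sigma\in\{0,s\}$,
$$\sum_j4^{j\sigma}\|[\Delta_j,w]\partial_lz\|_2^2\lesssim\|\nabla w\|_{H^{s-1}}^2\|z\|_{H^\sigma}^2 . \tag{6}$$

**Lemma 4.** *Let $\Omega,q\in C_c^\infty$ be real, $|e|=1$ and $\kappa>0$. Suppose $u\in L^2$ and $-e\cdot\nabla\Omega=\kappa+q^2$ on $\lambda^{-1}\operatorname{supp}\hat u$. If $\varphi=\varphi(x\cdot e)\in W^{3,\infty}$ is nondecreasing, then*
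$$\langle i\lambda[\Omega_\lambda,\varphi]u,u\rangle\le-\kappa\int\varphi'|u|^2+C_{\Omega,q}\,\lambda^{-2}\|\varphi'''\|_\infty\|u\|_2^2 .$$

*Proof.* The trapezoid rule gives
$$\varphi(y)-\varphi(x)=-\tfrac12\,(x-y)\cdot e\,\big(\varphi'(x)+\varphi'(y)\big)+O(|x-y|^3\|\varphi'''\|_\infty).$$
Insert this in the kernel of the commutator. With $\Gamma=(e\cdot\nabla\Omega)_\lambda$, we obtain
$$i\lambda[\Omega_\lambda,\varphi]=\tfrac12(\varphi'\Gamma+\Gamma\varphi')+O_{L^2\to L^2}(\lambda^{-2}\|\varphi'''\|_\infty).$$
Now $\Gamma u=-\kappa u-q_\lambda^2u$, and
$$\operatorname{Re}\langle\varphi'q_\lambda^2u,u\rangle=\langle\varphi'q_\lambda u,q_\lambda u\rangle+\tfrac12\langle[q_\lambda,[q_\lambda,\varphi']]u,u\rangle .$$
The first term on the right is nonnegative. If $k$ is the kernel of $q_\lambda$, the double commutator applied to $u$ equals
$$\iint k(y)k(z)\{\varphi'(x-y-z)-\varphi'(x-y)-\varphi'(x-z)+\varphi'(x)\}\,u(x-y-z)\,dy\,dz .$$
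The expression in braces is bounded by $|y||z|\|\varphi'''\|_\infty$. Hence this operator has norm $O(\lambda^{-2}\|\varphi'''\|_\infty)$. ∎

## 3. The linear estimate

Let $J$ be either the identity or the sharp Fourier projection onto a ball $\{|\xi|\le m\}$ with $m\ge2\lambda$. Consider, for $Y=(\zeta,U)=JY$ and $F=(f,g)$, the system
$$\begin{aligned}A_b\partial_t\zeta+M\operatorname{div}U+\varepsilon J(W\cdot\nabla\zeta+h\operatorname{div}U)&=\varepsilon f,\\ A_d\partial_tU+M\nabla\zeta+\varepsilon J(W\cdot\nabla U)&=\varepsilon g.\end{aligned} \tag{7}$$
The unknown may be complex. The coefficients $h,W$ are real, and for some $K\ge1$ they satisfy
$$\|(h,W)\|_\infty+\|\nabla(h,W)\|_{H^{s-1}}+\|(1-\varepsilon\Delta)^{-1}\partial_th\|_{H^{s-1}}\le K\quad\text{on }[0,T]. \tag{8}$$
We also assume one of the following.

- **(A)** $T\le1/(\sqrt\varepsilon K)$.
- **(B)** $T\le1/(\varepsilon K^2)$, and $\|(h,W)\|_2\le K$ on $[0,T]$.

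**Proposition 5.** *There is $c_1\in(0,1]$ such that, if $\varepsilon K\le c_1$ and $\sigma\in\{0,s\}$, every solution $Y\in C([0,T];X^\sigma)$ of (7) satisfies*
$$[Y]_{\sigma}:=\Big(\sum_j4^{j\sigma}\sup_{[0,T]}\|\Delta_jY\|_{X^0}^2\Big)^{1/2}\lesssim\|Y(0)\|_{X^\sigma}+\varepsilon\int_0^T\|F\|_{H^\sigma}.$$

The proof occupies the rest of this section. Note that in both cases (A) and (B),
$$(\varepsilon K+\varepsilon^{3/2}K^2)\,T\le2 . \tag{9}$$

### 3.1. Reduction to one block

Define
$$\beta(\xi)=1+\tfrac ba|\xi|^2,\qquad\delta(\xi)=1+\tfrac da|\xi|^2,\qquad\Omega(\xi)=\frac{|\xi|(1-|\xi|^2)}{\sqrt{\beta(\xi)\delta(\xi)}} .$$
Put $\beta_1=1+b/a$, $\delta_1=1+d/a$ and $c_*=2/\sqrt{\beta_1\delta_1}$. Then $\nabla\Omega(e)=-c_*e$ for $|e|=1$. Fix $\rho\in(0,\frac14)$ such that
$$-e\cdot\nabla\Omega>c_*/2\quad\text{on }\overline{B(e,2\rho)},\quad\text{for every unit vector }e. \tag{10}$$

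Choose finitely many unit vectors $e_k$ and functions $\chi_k\in C_c^\infty(B(e_k,\rho))$, $k\ge1$, such that $\chi_0=1-\sum_{k\ge1}\chi_k$ vanishes near the unit sphere. Put $Q_{jk}=\chi_k(D/\lambda)\Delta_j$.

Then $Q_{jk}Y$ solves (7) with a source $F_{jk}$, which consists of $Q_{jk}F$ and of commutators $J[Q_{jk},w]\partial_lz$. Here $w$ is a component of $(h,W)$ and $z$ is a component of $Y$. For $k\ge1$ we have $Q_{jk}J=Q_{jk}$, so in that case we may take $J=I$. Since
$$[Q_{jk},w]\partial_lz=\chi_k(D/\lambda)[\Delta_j,w]\partial_lz+[\chi_k(D/\lambda),w]\partial_l\Delta_jz,$$
estimates (5) and (6) give
$$\Big(\sum_{j,k}4^{j\sigma}\|F_{jk}\|_2^2\Big)^{1/2}\lesssim\|F\|_{H^\sigma}+K\|Y\|_{X^\sigma}.$$

By Minkowski's inequality, Gronwall's lemma and (9), it is enough to prove
$$\|Y(t)\|_{X^0}\lesssim\|Y(0)\|_{X^0}+\varepsilon\int_0^t\|F\|_2,\qquad 0\le t\le T, \tag{11}$$
for a single block, where $(Y,F)$ now stands for $(Q_{jk}Y,F_{jk})$. A block has compact spectrum and is absolutely continuous in time with values in $L^2$. This justifies the computations below.

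### 3.2. Blocks away from the sphere ($k=0$)

Let $N=2^j$ and
$$\mu=\frac{1+\varepsilon dN^2}{1+\varepsilon N^2}\lesssim1 .$$
Choose a real smooth function $\tilde\chi$ that equals $1$ on $\operatorname{supp}\chi_0$ and vanishes near the unit sphere. Choose a real $\phi\in C_c^\infty$ with $\phi_N\Delta_j=\Delta_j$. We use one fixed $\phi$ for $j=-1$, and one fixed $\phi$ supported in an annulus for all $j\ge0$. Put
$$r(\xi)=\frac{\delta(\xi)\tilde\chi(\xi)}{1-|\xi|^2},\qquad P=r(D/\lambda)\,\phi_N .$$
The operator $P$ is self-adjoint and equals $A_dM^{-1}$ on the spectrum of $Y$.

We have $|\partial^\alpha r(\xi)|\lesssim_\alpha\delta(\xi)\langle\xi\rangle^{-2-|\alpha|}$. Hence the functions $\mu^{-1}r(N\xi/\lambda)\phi(\xi)$ form a bounded subset of $C_c^\infty$, and (5) gives
$$\|P\|\lesssim\mu,\qquad\|[P,w]\|\lesssim\mu N^{-1}\|\nabla w\|_\infty . \tag{12}$$

Let $h^\flat$ be a standard smooth truncation of $h$ to frequencies $\lesssim N$. By (8),
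$$\|h^\flat\|_{W^{1,\infty}}\lesssim K,\qquad\|h-h^\flat\|_\infty\lesssim K/N,\qquad\|\partial_th^\flat\|_\infty\lesssim(1+\varepsilon N^2)K .$$
If $c_1$ is small, the weighted energy
$$\mathcal E=\|Y\|_{X^0}^2+\varepsilon\operatorname{Re}\langle h^\flat U,PU\rangle$$
is equivalent to $\|Y\|_{X^0}^2$.

Pair (7) with $Y$. The terms containing $M$ cancel, and $J$ disappears because $JY=Y$. Integration by parts gives
$$\frac d{dt}\|Y\|_{X^0}^2=2\varepsilon\operatorname{Re}\langle h^\flat U,\nabla\zeta\rangle+O\big(\varepsilon K\mathcal E+\varepsilon\|F\|_2\mathcal E^{1/2}\big). \tag{13}$$

To differentiate the correction, write
$$\partial_tU=-G_1+\varepsilon G_2,\qquad G_1=A_d^{-1}M\nabla\zeta,\qquad G_2=A_d^{-1}\big(g-J(W\cdot\nabla U)\big).$$
Both $\partial_tU$ and $G_1$ have spectrum in the block, so $G_2$ does too. Therefore
$$PG_1=\nabla\zeta,\qquad\|G_1\|_2\lesssim\frac N\mu\|\zeta\|_2,$$
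$$\mu\|G_2\|_2\lesssim\frac{\|g\|_2+KN\|U\|_2}{1+\varepsilon N^2}\lesssim\|g\|_2+\frac K{\sqrt\varepsilon}\|U\|_2 .$$
The derivative of $\operatorname{Re}\langle h^\flat U,PU\rangle$ has three parts.

1. The term with $\partial_th^\flat$ is $O\big(K(1+\varepsilon dN^2)\|U\|_2^2\big)=O(K\mathcal E)$.
2. The terms with $G_1$ add up to $-2\operatorname{Re}\langle h^\flat U,\nabla\zeta\rangle-\operatorname{Re}\langle[P,h^\flat]G_1,U\rangle$. The last term is $O(K\mathcal E)$ by (12).
3. The terms with $G_2$ are $O(\varepsilon K\mu\|G_2\|_2\|U\|_2)=O\big(\|F\|_2\mathcal E^{1/2}+\sqrt\varepsilon K^2\mathcal E\big)$.

The leading term of (13) cancels, and we get
$$\mathcal E'\lesssim(\varepsilon K+\varepsilon^{3/2}K^2)\,\mathcal E+\varepsilon\|F\|_2\,\mathcal E^{1/2}.$$
With (9), this proves (11).

### 3.3. Blocks near the sphere ($k\ge1$)

Now $J=I$, and the spectrum of $Y$ lies in $\lambda B(e,\rho)$, where $e=e_k$. Throughout this subsection, symbols are multiplied by a real cutoff in $C_c^\infty(B(e,2\rho))$ that equals $1$ on $B(e,\rho)$. This does not change their action on $Y$.

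**Diagonalization.** With $\theta=\xi/|\xi|$, set
$$u_\pm=2^{-1/2}\big((\beta^{1/2})_\lambda\zeta\pm(\delta^{1/2}\theta)_\lambda\cdot U\big),\qquad u_0=(\delta^{1/2}\theta^\perp)_\lambda\cdot U .$$
The component $u_0$ is absent if $n=1$. In this subsection put
$$\mathcal E=\|Y\|_{X^0}^2=\|u_+\|_2^2+\|u_-\|_2^2+\|u_0\|_2^2 .$$

Apply $(\beta^{-1/2})_\lambda$ to the first equation of (7). Apply $(\delta^{-1/2}\theta)_\lambda$ and $(\delta^{-1/2}\theta^\perp)_\lambda$ to the second. Moving $h$ and $W$ to the left of the multipliers by (5), we find
$$\partial_tu_\pm\pm i\lambda\Omega_\lambda u_\pm+i\varepsilon\lambda(\mathcal T_\pm u_\pm+\mathcal R_\pm u_\mp)=\varepsilon F_\pm,\qquad\partial_tu_0+i\varepsilon\lambda\mathcal T_0u_0=\varepsilon F_0, \tag{14}$$
with $\|F_\pm\|_2+\|F_0\|_2\lesssim\|F\|_2+K\mathcal E^{1/2}$. The operators have the following symbols, with $\xi$ replaced by $D/\lambda$ and the coefficients on the left:
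$$\mathcal T_\pm=\frac{W\cdot\xi}2\Big(\frac1\beta+\frac1\delta\Big)\pm\frac{h|\xi|}{2\sqrt{\beta\delta}},\qquad\mathcal R_\pm=\frac{W\cdot\xi}2\Big(\frac1\beta-\frac1\delta\Big)\mp\frac{h|\xi|}{2\sqrt{\beta\delta}},\qquad\mathcal T_0=\frac{W\cdot\xi}\delta .$$
Each is a finite sum of operators $w\,p_\lambda$, where $w$ is a component of $(h,W)$ and $p\in C_c^\infty$ is real.

**Weighted identities.** For a real weight $\varphi$, (5) gives
$$\big|2\operatorname{Re}\langle i\varepsilon\lambda\,\varphi w\,p_\lambda u,u\rangle\big|=\varepsilon\lambda\,\big|\langle[\varphi w,p_\lambda]u,u\rangle\big|\lesssim\varepsilon K\|\varphi\|_{W^{1,\infty}}\|u\|_2^2 .$$
This handles the terms with $\mathcal T_\pm$ and $\mathcal T_0$. Define
$$\mathcal C=\sum_\pm\int|\mathcal R_\pm u_\mp|\,|u_\pm|,\qquad\mathcal N=\sqrt\varepsilon\,\mathcal C+\varepsilon K\mathcal E+\varepsilon\|F\|_2\mathcal E^{1/2}.$$
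Since $\varepsilon\lambda=\sqrt{\varepsilon/a}$, system (14) yields
$$2\operatorname{Re}\langle\varphi\,\partial_tu_\pm,u_\pm\rangle=\pm\langle i\lambda[\Omega_\lambda,\varphi]u_\pm,u_\pm\rangle+O(\|\varphi\|_{W^{1,\infty}}\mathcal N),\qquad|\mathcal E'|\lesssim\mathcal N. \tag{15}$$
Clearly $\mathcal C\lesssim K\mathcal E$, which proves (11) in case (A). From now on assume (B).

**The coupling is controlled by the overlap.** Define $\mathcal D\ge0$ by
$$\mathcal D^2=\iint\operatorname{sech}^2\big((x-y)\cdot e\big)\,|u_+(x)|^2|u_-(y)|^2\,dx\,dy .$$
We claim that
$$\mathcal C\lesssim K\mathcal D+\sqrt\varepsilon K\mathcal E . \tag{16}$$

Consider one term $\int|w|\,|p_\lambda u_\mp|\,|u_\pm|$. The part of the kernel of $p_\lambda$ outside the unit ball has $L^1$ norm $O(\lambda^{-1})$. It therefore contributes $O(\sqrt\varepsilon K\mathcal E)$.

For the remaining part, let $S_l=\{l\le x\cdot e<l+1\}$ for $l\in\mathbb Z$, and let $S_l^*=S_{l-1}\cup S_l\cup S_{l+1}$. For $|z|\le1$, the Cauchy–Schwarz inequality gives
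$$\int|w(x)|\,|u_\mp(x-z)|\,|u_\pm(x)|\,dx\le\Big(\sum_l\|w\|_{L^\infty(S_l)}^2\Big)^{1/2}\Big(\sum_l\|u_+\|_{L^2(S_l^*)}^2\|u_-\|_{L^2(S_l^*)}^2\Big)^{1/2}.$$
Tile the strips by unit cubes and use $H^n\subset L^\infty$ on each cube. Since $n<s$, the first factor is $\lesssim\|w\|_{H^s}\lesssim K$. This is the only use of the $L^2$ bound in (B).

The second factor is $\lesssim\mathcal D$, because $|(x-y)\cdot e|\le3$ on $S_l^*\times S_l^*$ and these sets have bounded overlap. Integrating in $z$ against the kernel proves (16).

**The interaction functional.** Define
$$\mathcal I=\iint\tanh\big((x-y)\cdot e\big)\,|u_+(x)|^2|u_-(y)|^2\,dx\,dy,$$
so that $|\mathcal I|\le\mathcal E^2/4$. Its derivative is $\mathcal I'=\sum_\pm2\operatorname{Re}\langle\varphi_\pm\partial_tu_\pm,u_\pm\rangle$, where
$$\varphi_+(x)=\int\tanh\big((x-y)\cdot e\big)|u_-(y)|^2dy,\qquad\varphi_-(y)=\int\tanh\big((x-y)\cdot e\big)|u_+(x)|^2dx .$$
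The functions $\pm\varphi_\pm$ depend only on the coordinate along $e$, and they are nondecreasing. Moreover,
$$\|\varphi_\pm\|_{W^{3,\infty}}\lesssim\mathcal E,\qquad\int(\pm\varphi_\pm)'\,|u_\pm|^2=\mathcal D^2 .$$

By (10), Lemma 4 applies with $\kappa=c_*/2$ and with $q$ a cutoff of $(-e\cdot\nabla\Omega-c_*/2)^{1/2}$. Combining it with (15) and $\lambda^{-2}=a\varepsilon$, we get
$$\mathcal I'\le-c_*\mathcal D^2+C\mathcal E\mathcal N .$$

Put $\mathcal G=\mathcal E^2+\mathcal I$, which is equivalent to $\mathcal E^2$. By (15), (16) and Young's inequality,
$$\begin{aligned}\mathcal G'&\le-c_*\mathcal D^2+C\sqrt\varepsilon K\mathcal E\mathcal D+C\varepsilon K\mathcal E^2+C\varepsilon\|F\|_2\mathcal E^{3/2}\\&\le C\varepsilon K^2\mathcal G+C\varepsilon\|F\|_2\,\mathcal G^{3/4}.\end{aligned}$$
Since $\varepsilon K^2T\le1$, Gronwall's lemma applied to $\mathcal G^{1/4}$ gives (11). This proves Proposition 5. ∎

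## 4. Proof of Theorems 1 and 3(i)

**Splitting.** Write $Z=Z_L+Y$. For Theorem 1, take $Z_L=0$. For Theorem 3(i), follow [5] and let $Z_L=(\eta_L,V_L)$ solve the acoustic system
$$\partial_t\eta_L+\partial_xV_L=0,\qquad\partial_tV_L+\partial_x\eta_L=0 \tag{17}$$
with data $\Delta_{-1}Z_0$.

The functions $\eta_L\pm V_L$ are translates of their initial values. So $Z_L$ has spectrum in a fixed ball, and $\|Z_L\|_\infty+\|\partial_xZ_L\|_{H^{s+2}}\lesssim R$ for all time. In both cases $\|Y(0)\|_{X^s}\lesssim R$.

System (1) is equivalent to (7) with $J=I$, $(h,W)=Z_L+Y$, and $F=F(Y)$ given by
$$\begin{aligned}f&=-U\cdot\nabla\eta_L-\zeta\operatorname{div}V_L-\operatorname{div}(\eta_LV_L)-(a+b)\Delta\operatorname{div}V_L,\\ g&=-(U+V_L)\cdot\nabla V_L-(a+d)\Delta\nabla\eta_L .\end{aligned}$$
In particular,
$$\|F(Y)\|_{H^s}\lesssim R\,(R+\|Y\|_{X^s}). \tag{18}$$

**Uniform bounds.** Let $J$ be the projection onto $\{|\xi|\le m\}$, with $m\ge2\lambda$. Consider (7) with $(h,W)=Z_L+Y_m$, source $JF(Y_m)$ and data $JY(0)$. This is a locally Lipschitz ordinary differential equation for $Y_m$ in $JL^2$.

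Suppose that $\|Y_m\|_{X^s}\le BR$ on $[0,T']\subset[0,T]$, where $B\ge1$ and $\varepsilon BR\le1$. The operator $(1-\varepsilon\Delta)^{-1}M$ is bounded uniformly in $\varepsilon$. So the first equation gives
$$\|(1-\varepsilon\Delta)^{-1}\partial_th\|_{H^{s-1}}\lesssim BR+\varepsilon B^2R^2\lesssim BR .$$
Hence (8) holds with $K=C_2BR$, where $C_2$ does not depend on $B$. In the setting of Theorem 1, we also have $\|(h,W)\|_2\le K$.

If $c_0$ is small in terms of $B$, then $\varepsilon K\le c_1$. Also, (B) then holds for Theorem 1, and (A) holds for Theorem 3(i). In both cases $\varepsilon TR\le c_0$. Proposition 5 and (18) give, on $[0,T']$,
$$\sup_t\|Y_m\|_{X^s}+[Y_m]_s\le C_3R\,\big(1+c_0(1+B)\big),$$
with $C_3$ independent of $B$. We may assume $C_3\ge1$ and $\|Y(0)\|_{X^s}\le C_3R$.

Fix $B=4C_3$, and then take $c_0$ small enough that also $c_0(1+B)\le1$. The right-hand side is at most $BR/2$. By continuity, $Y_m$ exists on $[0,T]$ and satisfies this bound there.

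**Passage to the limit.** The derivatives $\partial_tY_m$ are bounded in $L^\infty(0,T;H^{s-3})$. By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];H^{s'}_{\rm loc})$ for all $s'<s$, and weakly in $X^s$ at each time.

The limit $Y$ solves the equation with $J=I$. It satisfies the same bounds by lower semicontinuity. Each $\Delta_jY$ is continuous in time and $[Y]_s<\infty$, so $Y\in C([0,T];X^s)$.

**Stability and uniqueness.** Let $Z$ be the solution just constructed, and let $\tilde Z$ solve (1) with right-hand side $r$. The difference $(\zeta,U)=\tilde Z-Z$ solves (7) with $J=I$, $(h,W)=Z$ and
$$F=\varepsilon^{-1}r-\big(U\cdot\nabla\tilde\eta+\zeta\operatorname{div}\tilde V,\ U\cdot\nabla\tilde V\big).$$
Proposition 5 with $\sigma=0$ and Gronwall's lemma give (2), and hence uniqueness.

For Theorem 3(i), note that solutions in $C([0,T];E^s)$ have time derivatives in $C([0,T];H^{s-3})$. Two such solutions with the same data therefore differ by an element of $C([0,T];X^s)$, and the same argument applies.

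**The gradient form.** For $n=1$ the two forms coincide. For $n=2$,
$$\tfrac12\nabla|V|^2=V\cdot\nabla V+(\operatorname{curl}V)\,(V_2,-V_1),$$
and the gradient form conserves $\operatorname{curl}V=\omega_0:=\operatorname{curl}V_0$. Its solutions thus solve (1) with the extra term $\varepsilon\omega_0(V_2,-V_1)$ in the second equation. If $\|\omega_0\|_{H^s}\le R$, this term can be included in $g$. Estimate (18) and the uniqueness argument remain valid.

Conversely, take a solution of this modified system. Then $\omega=\operatorname{curl}V-\omega_0\in C([0,T];H^{s-1})$ satisfies
$$A_d\partial_t\omega+\varepsilon\operatorname{div}(\omega V)=0,\qquad\omega(0)=0 .$$
Hence $\frac d{dt}\|A_d^{1/2}\omega\|_2^2=-\varepsilon\int\omega^2\operatorname{div}V$, and so $\omega=0$. The two problems are therefore equivalent. ∎

## 5. Proof of Theorem 2

We place a wave packet of frequency $\lambda$ on a plateau of height $\sim\sqrt\varepsilon$ and length $\sim1/\varepsilon$.

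**The data.** Fix a real $\psi\in C_c^\infty(\mathbb R)$ with $\psi=1$ on $[-3,3]$. Let
$$\ell=C_1(\log\Lambda)^2,\qquad L=\ell/R^2,\qquad q_0(y)=\kappa\,\psi(y/L),$$
where $\kappa>0$ is determined by $\|q_0\|_2=R/3$. Set
$$\nu=\frac\kappa{4\sqrt a},\qquad\gamma=\frac{2\nu}{\sqrt{\beta_1\delta_1}},\qquad v=(\beta_1^{-1/2},\,i\delta_1^{-1/2}),\qquad\Phi_0(y)=q_0(y)e^{i\nu y}v,$$
$$Z_0(x)=\sqrt\varepsilon\,\Big[(q_0(\varepsilon x),0)+2\lambda^{-s}\operatorname{Re}\big(e^{i\lambda x}\Phi_0(\varepsilon x)\big)\Big].$$
As $\varepsilon\to0$, we have $\|Z_0\|_{X^s}^2\to5\|q_0\|_2^2<R^2$.

Suppose that, along a sequence $\varepsilon\to0$, solutions with these data exist on $[0,L/\varepsilon]$ and satisfy $\|Z\|_{X^s}\le\Lambda R$. We derive a contradiction. In Steps 1 and 2, constants may depend on $R,\Lambda,L$.

**Step 1: the long wave.** Let $(q,w)(\tau,y)$ solve the acoustic system (17) with data $(q_0,0)$. Put
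$$Z_L(t,x)=\sqrt\varepsilon\,(q,w)(\varepsilon t,\varepsilon x),\qquad Y=Z-Z_L .$$
The linear part of (1) generates a unitary group on $X^0$, and $Z_L$ solves the linear equation up to an error $O(\varepsilon^4)$ in $L^2$. The nonlinear terms are bounded in $L^2$ by
$$C\varepsilon\big(\|Y\|_2\|\partial_xZ\|_\infty+\|Z_L\|_\infty\|\partial_xZ\|_2\big)\lesssim\varepsilon\big(\|Y\|_{X^0}+\sqrt\varepsilon\big).$$
Also $\|Y(0)\|_{X^0}\lesssim\sqrt\varepsilon$. Gronwall's lemma gives $\|Y\|_{X^0}\lesssim\sqrt\varepsilon$ on $[0,L/\varepsilon]$.

Since $Y$ is bounded in $H^s$, interpolation gives $\|\partial_xY\|_\infty\to0$. Write $Z(t,x)=\sqrt\varepsilon\,(q^\varepsilon,w^\varepsilon)(\varepsilon t,\varepsilon x)$. We have shown that, uniformly in time,
$$(q^\varepsilon,w^\varepsilon)\to(q,w)\ \text{ in }L^2(dy),\qquad\|\partial_xZ\|_\infty\to0 . \tag{19}$$

**Step 2: the envelope.** Let $\Pi=\chi(D/\lambda)$, where $\chi\in C_c^\infty((\frac12,\frac32))$, $0\le\chi\le1$, and $\chi=1$ near $1$. Define $\Phi^\varepsilon$ by
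$$\Pi Z(t,x)=\sqrt\varepsilon\,\lambda^{-s}e^{i\lambda x}\,\Phi^\varepsilon(\varepsilon t,\varepsilon x).$$
Then $\|\Phi^\varepsilon(\tau)\|_2=\lambda^s\|\Pi Z\|_2\le2^s\Lambda R$, and $\Phi^\varepsilon(0)\to\Phi_0$ in $L^2$.

For any two components $z_1,z_2$ of $Z$,
$$\lambda^s\|[\Pi,z_1]\partial_xz_2\|_2\lesssim\|\partial_xZ\|_\infty\|Z\|_{H^s}\to0 . \tag{20}$$
To see this, split $z_1=z'+z''$ smoothly, with spectra in $\{|\xi|\le\lambda/4\}$ and $\{|\xi|\ge\lambda/8\}$ respectively. The commutator with $z'$ involves only the frequencies $|\xi|\ge\lambda/4$ of $z_2$, and (5) applies to it. The commutator with $z''$ is bounded by $C\|z''\|_2\|\partial_xz_2\|_\infty$.

Put $\mathsf m=1+(\varepsilon/\lambda)D_y$. On the envelope, $\partial_x$ acts as $i\lambda\mathsf m$, and $\varepsilon^{-1}M\partial_x$ acts as $-\mathsf m(1+\mathsf m)\partial_y$. Apply $\Pi$ to (1) and use (20). With errors tending to zero in $L^\infty(0,L;L^2)$, we get
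$$\begin{aligned}(1+\tfrac ba\mathsf m^2)\partial_\tau\Phi_1^\varepsilon-\mathsf m(1+\mathsf m)\partial_y\Phi_2^\varepsilon+ia^{-1/2}(w^\varepsilon\mathsf m\Phi_1^\varepsilon+q^\varepsilon\mathsf m\Phi_2^\varepsilon)&=o(1),\\(1+\tfrac da\mathsf m^2)\partial_\tau\Phi_2^\varepsilon-\mathsf m(1+\mathsf m)\partial_y\Phi_1^\varepsilon+ia^{-1/2}w^\varepsilon\mathsf m\Phi_2^\varepsilon&=o(1).\end{aligned}$$

Along a subsequence, $\Phi^\varepsilon\rightharpoonup\Phi$ weakly-$*$ in $L^\infty(0,L;L^2)$. The symbol of $\mathsf m$ lies in $[\frac12,\frac32]$ on the spectrum of $\Phi^\varepsilon$. So $\mathsf m\Phi^\varepsilon$ is also bounded, and it has the same weak limit. By (19), we may pass to the limit against test functions in $C_c^\infty([0,L)\times\mathbb R)$. This gives $\Phi(0)=\Phi_0$ and
$$\begin{aligned}\beta_1\partial_\tau\Phi_1-2\partial_y\Phi_2+ia^{-1/2}(w\Phi_1+q\Phi_2)&=0,\\ \delta_1\partial_\tau\Phi_2-2\partial_y\Phi_1+ia^{-1/2}w\Phi_2&=0 .\end{aligned} \tag{21}$$

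**Step 3: growth.** System (21) is hyperbolic, with constant speeds $\pm c_*$, where $c_*\le2$, and with bounded zeroth-order coefficients. By integration along characteristics, $\Phi\in C([0,L];L^2)$, and uniqueness holds in domains of determinacy.

In the trapezoid $\{0\le\tau\le L,\ |y|\le3L-2\tau\}$ we have $(q,w)=(\kappa,0)$. Since $a^{-1/2}\kappa=4\nu$, direct substitution shows that the solution there is
$$\Phi(\tau,y)=\kappa\,e^{\gamma\tau+i\nu y}\,v .$$
Recall that $\kappa\sqrt L=R/(3\|\psi\|_2)$. It follows that
$$2^s\Lambda R\ge\|\Phi(L)\|_2\ge|v|\,\kappa\sqrt{2L}\,e^{\gamma L}=c'R\,e^{c''\sqrt\ell},$$
where $c',c''>0$ depend only on $a,b,d$. If $C_1$ is large, this fails for every $\Lambda\ge2$. ∎

## 6. Proof of Theorem 3(ii)

Constants may now depend on $Z_+=(\eta_+,V_+)$. Put $T=\tau\varepsilon^{-1/2}$.

**Step 1: linear instability of $Z_+$.** Let $S(t)$ be the flow of (1) linearized at $Z_+$. We identify multipliers with their symbols. In the variables $(A_b^{1/2}\zeta,A_d^{1/2}U)$, the symbol of $S(t)$ is a scalar of modulus one times $e^{-it\xi H}$, where
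$$H=\begin{pmatrix}m_0&m_1+m_2\\m_1&-m_0\end{pmatrix},$$
$$m_0=\frac{\varepsilon V_+}2\Big(\frac1{A_b}-\frac1{A_d}\Big),\qquad m_1=\frac M{\sqrt{A_bA_d}},\qquad m_2=\frac{\varepsilon\eta_+}{\sqrt{A_bA_d}} .$$
We have $H^2=\Theta I$ with $\Theta=m_0^2+m_1(m_1+m_2)$. Thus
$$e^{-it\xi H}=\cos(t\xi\sqrt\Theta)\,I-i\,\frac{\sin(t\xi\sqrt\Theta)}{\sqrt\Theta}\,H .$$

Let $\gamma_\varepsilon=\max_\xi|\xi|\sqrt{\max(-\Theta,0)}$. Where $|M|\ge2\varepsilon|\eta_+|$, we have $\Theta\gtrsim|H|^2$, so the exponential is bounded. Elsewhere $|\xi|=\lambda(1+O(\varepsilon))$ and $|H|\lesssim\varepsilon$. Hence
$$\|S(t)\|_{X^0\to X^0}\lesssim(1+\sqrt\varepsilon\,t)\,e^{\gamma_\varepsilon t}\lesssim\tau e^{\gamma_\varepsilon t},\qquad0\le t\le T. \tag{22}$$

At a frequency where $M=-\varepsilon\eta_+/2$,
$$\Theta=\frac{\varepsilon^2}{4\beta_1^2\delta_1^2}\Big((\beta_1-\delta_1)^2V_+^2-\beta_1\delta_1\eta_+^2+O(\varepsilon)\Big).$$
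By (3), it follows that $\gamma_\varepsilon\gtrsim\sqrt\varepsilon$ for small $\varepsilon$. The maximum defining $\gamma_\varepsilon$ is attained at some $\xi_\varepsilon=\lambda(1+O(\varepsilon))$.

Take a smooth Fourier transform that is concentrated sufficiently near $\xi_\varepsilon$ and directed along the unstable eigenvector there. Add the complex conjugate function and normalize. This gives a real Schwartz function $Y_*$, with spectrum in $\mathcal A=\{\lambda/2\le|\xi|\le2\lambda\}$, such that
$$\|Y_*\|_{X^s}=\alpha,\qquad\|S(T)Y_*\|_{X^0}\ge\tfrac12e^{\gamma_\varepsilon T}\|Y_*\|_{X^0}. \tag{23}$$

**Step 2: reduction to a constant background.** We claim that some translate of $Y_*$ can serve as $Y_0$. Suppose not. Then for every $y$ there is a solution $Z^y$ with data $Z_0+Y_*(\cdot-y)$ that satisfies (4).

Keep $\varepsilon$ fixed and let $y\to+\infty$. The solutions $Z^y(t,\cdot+y)$ are bounded in $E^s$, and their time derivatives are bounded in $H^{s-3}$. A subsequence therefore converges in $C([0,T];H^{s'}_{\rm loc})$ for all $s'<s$.

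The limit $Z$ solves (1) with data $Z_++Y_*$. It satisfies (4) at every time, and $\partial_tZ\in L^\infty(0,T;H^{s-3})$. Consequently $Y=Z-Z_+$ is Lipschitz in time with values in $H^{s-3}$, and $\partial_xY$ is bounded in $X^{s-1}$. Thus $Y\in C([0,T];X^0)$.

**Step 3: the nonlinearity does not stop the growth.** By (4), the nonlinear terms $\varepsilon\partial_x(\zeta U)$ and $\varepsilon U\partial_xU$ in the equation for $Y$ have $L^2$ norm $\lesssim\varepsilon^{3/4}\|Y\|_{X^0}$. Put
$$y_*=\sup_{[0,T]}e^{-\gamma_\varepsilon t}\|Y(t)\|_{X^0}<\infty .$$
Duhamel's formula and (22) give
$$\|Y(t)-S(t)Y_*\|_{X^0}\lesssim\tau^2\varepsilon^{1/4}e^{\gamma_\varepsilon t}\,y_* .$$
Since $\tau\le\varepsilon^{-1/20}$, we deduce for small $\varepsilon$ that $y_*\lesssim\tau\|Y_*\|_{X^0}$. Substituting back,
$$\|Y(T)-S(T)Y_*\|_{X^0}\lesssim\varepsilon^{1/10}e^{\gamma_\varepsilon T}\|Y_*\|_{X^0}.$$

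By (23), for small $\varepsilon$ the Fourier projection of $Y(T)$ onto $\mathcal A$ has $X^0$ norm at least $\frac14e^{\gamma_\varepsilon T}\|Y_*\|_{X^0}$. Therefore
$$\|\partial_xZ(T)\|_{X^{s-1}}\gtrsim\lambda^se^{\gamma_\varepsilon T}\|Y_*\|_{X^0}\gtrsim\alpha\,e^{c'\tau}$$
for some $c'>0$ independent of $\varepsilon,\alpha,\tau$. If $c_2$ is small enough, this contradicts (4). ∎

## References

1. B. Alvarez-Samaniego, D. Lannes, *Large time existence for 3D water-waves and asymptotics*, Invent. Math. 171 (2008).
2. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
3. J. L. Bona, M. Chen, J.-C. Saut, *Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media*, I: J. Nonlinear Sci. 12 (2002); II: Nonlinearity 17 (2004).
4. J. L. Bona, T. Colin, D. Lannes, *Long wave approximations for water waves*, Arch. Ration. Mech. Anal. 178 (2005).
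5. C. Burtea, *Long time existence results for bore-type initial data for BBM-Boussinesq systems*, arXiv:1603.03397.
6. C. Burtea, *New long time existence results for a class of Boussinesq-type systems*, J. Math. Pures Appl. 106 (2016).
7. J. Glimm, *Solutions in the large for nonlinear hyperbolic systems of equations*, Comm. Pure Appl. Math. 18 (1965).
8. M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).
9. Q. Li, J.-C. Saut, L. Xu, *Long time existence for a Boussinesq-like system with strong topography variations*, arXiv:2507.17282.
10. F. Linares, D. Pilod, J.-C. Saut, *Well-posedness of strongly dispersive two-dimensional surface wave Boussinesq systems*, SIAM J. Math. Anal. 44 (2012); arXiv:1103.4159.
11. M. Ming, J.-C. Saut, P. Zhang, *Long-time existence of solutions to Boussinesq systems*, SIAM J. Math. Anal. 44 (2012).
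12. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
13. J.-C. Saut, C. Wang, L. Xu, *The Cauchy problem on large time for surface-waves-type Boussinesq systems II*, SIAM J. Math. Anal. 49 (2017); arXiv:1511.08824.
14. J.-C. Saut, L. Xu, *The Cauchy problem on large time for surface waves Boussinesq systems*, J. Math. Pures Appl. 97 (2012).
15. J.-C. Saut, L. Xu, *Long time existence for a strongly dispersive Boussinesq system*, SIAM J. Math. Anal. 52 (2020); arXiv:1909.08298.
16. J.-C. Saut, L. Xu, *Long time existence for a two-dimensional strongly dispersive Boussinesq system*, Comm. Partial Differential Equations 46 (2021); arXiv:2009.03050.
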